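\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\convd}{\stackrel{\mathrm{d}}{\to}}

\title{A short proof of the Gumbel limit for the maximum of the periodogram in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cerovecki, Characiejus and H\"ormann showed that the maximum norm of the periodogram of iid Hilbert space valued observations is asymptotically Gumbel. We give an elementary and self-contained proof. It applies Lindeberg's replacement method to a sum of even powers of the norms of the Fourier coefficients, and no estimate in this step depends on the dimension. One argument covers fixed, growing and infinite dimension. It needs a moment of some order $r>2$ and no condition on the eigenvalues of the covariance operator. A short addition weakens the moment assumption to the logarithmic condition that Lin and Liu obtained for real valued data.

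\medskip
\noindent\textbf{Keywords:} periodogram, functional data, Gumbel distribution, Lindeberg method.

\medskip
\noindent\textbf{MSC2020:} 60G70, 60B12, 62M15, 62R10.
\end{abstract}

\section{Introduction}

A periodic component in a time series produces a peak in its periodogram, and since Fisher \cite{fisher} the height of the largest peak has been used to detect cycles of unknown length. The same question arises when the observations are curves. Tests for a given period are available in that setting \cite{hkn}. For an unknown period one needs the distribution of the largest peak under pure noise, and this distribution is our subject.

We first fix notation. Let $H_0$ be a real separable Hilbert space and let $H=H_0\oplus\ii H_0$ be its complexification. On both spaces we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm, and $x\otimes y$ is the operator $z\mapsto\langle z,y\rangle x$. For a sample size $n\ge7$ put $q=\lfloor(n-1)/2\rfloor$ and $\omega_j=2\pi j/n$. Observations $X_1,\dots,X_n$ in $H_0$ have the discrete Fourier transform
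\[
\mathcal X_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{-\ii t\omega}.
\]
Their periodogram is the operator $\mathcal X_n(\omega)\otimes\mathcal X_n(\omega)$, whose Hilbert--Schmidt norm equals $\|\mathcal X_n(\omega)\|^2$. We study
\[
M_n=\max_{1\le j\le q}\|\mathcal X_n(\omega_j)\|^2 .
\]
The symbol $\mathcal G$ stands for the law with distribution function $\exp(-e^{-x})$.

For iid standard normal data, $M_n$ is a maximum of $q$ independent exponential variables, so $M_n-\log q\convd\mathcal G$. Walker \cite{walker} conjectured that normality is not needed. Davis and Mikosch \cite{dm} proved this under a moment of order $r>2$, and Lin and Liu \cite{ll} weakened the moment assumption and allowed dependence. Both proofs use the Gaussian approximation of Einmahl \cite{einmahl}.

Cerovecki, Characiejus and H\"ormann \cite{cch} extended the theorem of Davis and Mikosch to Hilbert spaces. Their main result consists of four theorems, which treat fixed, growing and infinite dimension. They project the data onto $d$ principal components and apply the central limit theorem for sparsely convex sets of Chernozhukov, Chetverikov and Kato \cite{cck17}, which depends on Nazarov's anti-concentration inequality. To let $d$ grow, they trace the constants through the proof of that theorem and analyze hypoexponential laws with many parameters. Finally they bound the discarded components. These steps lead to conditions on the eigenvalues and, in infinite dimension, to at least four moments. More recent Gaussian approximations for maxima of many Hilbert space norms \cite{dkv,bd} were developed for other testing problems. They assume exponential tails and polynomial decay of the eigenvalues.

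We prove all four theorems of \cite{cch} at once, under weaker assumptions. The point is to keep each Fourier coefficient as a single vector. For an integer $p$, the sum $\sum_j\|\mathcal X_n(\omega_j)\|^{2p}$ is a polynomial in the data, and its derivatives obey the same bounds as in dimension one. We can therefore replace the observations by Gaussian ones, one at a time, using only Taylor's formula. If $p$ is a suitable power of $\log n$, then the $p$-th root of this sum differs from $M_n$ by $o_P(1)$. No anti-concentration inequality is needed, since a shift by $o(1)$ does not affect a limit law.

The ingredients are classical. The replacement method is Lindeberg's \cite{lindeberg}, and its use with smooth functions of a norm is standard in Banach spaces \cite{pr,bentkus}. Chatterjee \cite{chatterjee} combined it with a smoothed maximum. Smoothed maxima are also central to \cite{cck13}, and Sun \cite{sun} used them with Lindeberg's method under moments of order just above two. Sen and Vir\'ag \cite{sv} applied an invariance argument of this kind to the Fourier representation of a random Toeplitz matrix. Replacing an $\ell^\infty$ norm by an $\ell^p$ norm with logarithmic $p$ is familiar from Nemirovski's inequality \cite{dgvw}. The Gaussian tail formula that we need is due to Zolotarev \cite{zolotarev}, and we derive it by the conditioning argument behind Breiman's lemma \cite{breiman}. Our contribution is to combine these ideas into a dimension-free argument for the periodogram. None of the cited results is assumed in the proofs.

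Section~\ref{s:main} states the theorem and recovers the results of \cite{cch}. Section~\ref{s:ext} relaxes the moment assumption, Section~\ref{s:concl} concludes, and Section~\ref{s:proofs} contains the proofs.

\section{Main results}\label{s:main}

Let $\{X_t\}_{t\ge1}$ be iid in $H_0$ with $\E X_1=0$ and $0<\E\|X_1\|^2<\infty$. The covariance operator $\E[X_1\otimes X_1]$ has summable eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ with orthonormal eigenvectors $v_1,v_2,\dots$. If $H_0$ has finite dimension, we continue both sequences by zeros. Let $m$ be the multiplicity of $\lambda_1$. For $d\in\{m,m+1,\dots,\infty\}$ put
\[
X_t^d=\sum_{k\le d}\langle X_t,v_k\rangle v_k,
\]
and let $M_n^d$ be the statistic $M_n$ computed from $X_1^d,\dots,X_n^d$. Thus $M_n^\infty=M_n$ almost surely. The centering constants are
\begin{equation}\label{e:b}
b_q^d=\lambda_1\bigl\{\log(q\alpha_d)+(m-1)\log\log q-\log(m-1)!\bigr\},
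\qquad
\alpha_d=\prod_{m<k\le d}(1-\lambda_k/\lambda_1)^{-1}.
\end{equation}
Since the eigenvalues are summable and $\lambda_{m+1}<\lambda_1$, we have $1\le\alpha_d\le\alpha_\infty<\infty$.

\begin{Theorem}\label{t:main}
If $\E\|X_1\|^r<\infty$ for some $r>2$, then for every sequence $\{d_n\}$ with values in $\{m,m+1,\dots,\infty\}$,
\begin{equation}\label{e:main}
\lambda_1^{-1}\bigl(M_n^{d_n}-b_q^{d_n}\bigr)\convd\mathcal G\quad\text{as}\quad n\to\infty.
\end{equation}
\end{Theorem}

\subsection{The multivariate setup}

Theorems~1, 3 and 4 of \cite{cch} assume that the eigenvalues are strictly decreasing. Then $m=1$, and $b_q^d=\lambda_1\log(q\alpha_d)$ is the centering used there. A constant sequence $d_n=d$ gives their Theorem~1. A sequence $d_n\to\infty$ gives their Theorem~3, without its fourth moment, its monotonicity condition on $k\lambda_k$, or its restrictions on the growth of $d_n$.

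If $H_0=\mathbb R^d$ and the covariance is the identity, then $m=d$ and $\lambda_1=\alpha_d=1$. In this case \eqref{e:main} is their Theorem~2:
\[
M_n-\log q-(d-1)\log\log q+\log(d-1)!\convd\mathcal G.
\]

\subsection{The infinite dimensional case}

Take $d_n=\infty$. If $\lambda_1>\lambda_2$ and $\E\|X_1\|^r<\infty$ for some $r>2$, then Theorem~\ref{t:main} says that
\begin{equation}\label{e:inf}
\lambda_1^{-1}M_n-\log q+\sum_{k\ge2}\log(1-\lambda_k/\lambda_1)\convd\mathcal G.
\end{equation}
This is the conclusion of Theorem~4 of \cite{cch}. That theorem also assumes $r\ge4$, the hypotheses of their Theorem~3, and two summability conditions involving positive weights $\ell_k$ with sum one. All of these can be dropped.

\begin{ex}
Let $\lambda_k=k^{-1}\log^{-2}(k+1)$. One of the conditions just mentioned is $\sum_{k>d_n}(\lambda_k/\ell_k)^{r/2}=o(1/n)$, for a sequence with $d_n=O(n)$. It would imply
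\[
\sum_{k>d_n}\lambda_k\le\sup_{k>d_n}\lambda_k/\ell_k=o(n^{-2/r}),
\]
whereas the left side is at least a constant multiple of $1/\log n$. So Theorem~4 of \cite{cch} does not apply to these eigenvalues, even for Gaussian data, while \eqref{e:inf} does.
\end{ex}

\section{Extension to weaker moment conditions}\label{s:ext}

For real valued data, Davis and Mikosch conjectured that $\E X_1^2\log^+|X_1|<\infty$ is sufficient. Lin and Liu \cite[Theorem~2.1]{ll} proved this under a slightly weaker tail condition. A more careful choice of $p$ in our argument shows that their condition suffices in every separable Hilbert space.

\begin{Theorem}\label{t:log}
The conclusion of Theorem~\ref{t:main} remains true if its moment assumption is replaced by
\begin{equation}\label{e:LL}
\E\bigl[\|X_1\|^2I_{\{\|X_1\|>u\}}\bigr]=o(1/\log u)\quad\text{as}\quad u\to\infty.
\end{equation}
\end{Theorem}

Condition \eqref{e:LL} holds whenever $\E\|X_1\|^2\log^+\|X_1\|<\infty$. The proof of Theorem~\ref{t:main} does not use Theorem~\ref{t:log}.

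\section{Conclusion}\label{s:concl}

The Gumbel limit follows from one Taylor expansion and one application of dominated convergence. The first reduces the problem to Gaussian data and does not involve the eigenvalues. The second settles the Gaussian case and uses only their summability. The further results of \cite{cch}, on linear processes and on tests with estimated parameters, take the iid theorem as an input. We have not reproved them here.

\section{Proofs and auxiliary lemmas}\label{s:proofs}

For a sequence $Z=\{Z_t\}$ in $H_0$ with Fourier transform $\mathcal Z_n$, and an integer $p\ge1$, write
\[
M_n(Z)=\max_{1\le j\le q}\|\mathcal Z_n(\omega_j)\|^2,
\qquad
M_{n,p}(Z)=\Bigl(\sum_{j=1}^q\|\mathcal Z_n(\omega_j)\|^{2p}\Bigr)^{1/p}.
\]
Clearly
\begin{equation}\label{e:sandwich}
M_n(Z)\le M_{n,p}(Z)\le q^{1/p}M_n(Z).
\end{equation}
Let $\psi(u)=\min\{u^2,u^3\}$ for $u\ge0$. The letter $C$ denotes absolute constants. All of our Gaussian approximation is contained in the following inequality.

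\begin{Proposition}\label{p:compare}
Let $X$ and $Y$ be two iid sequences of centered, square integrable random elements of $H_0$ with the same covariance operator. Let $p\ge\max\{2,\log q\}$ be an integer, let $y>0$, and put $\kappa=p/\sqrt{ny}$. Then
\[
P\bigl(M_{n,p}(X)\le y-y/p\bigr)\le P\bigl(M_{n,p}(Y)\le y\bigr)+C\Delta,
\]
where $\Delta=n\E\bigl[\psi(\kappa\|X_1\|)+\psi(\kappa\|Y_1\|)\bigr]$.
\end{Proposition}

\begin{proof}
Fix a smooth $g:\mathbb R\to[0,1]$ with $g=1$ on $(-\infty,1/2]$ and $g=0$ on $[1,\infty)$. Define $F(Z)=g\bigl((M_{n,p}(Z)/y)^p\bigr)$. Since $(1-1/p)^p<1/2$,
\[
I_{\{M_{n,p}(Z)\le y-y/p\}}\le F(Z)\le I_{\{M_{n,p}(Z)\le y\}} .
\]
It therefore suffices to prove that $|\E F(X)-\E F(Y)|\le C\Delta$.

Freeze all but one of the $n$ arguments of $F$, and call the resulting function $f:H_0\to\mathbb R$. It is smooth, being the composition of $g$ with a continuous polynomial. For $a,z\in H_0$ and real $s$ we have
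\[
f(a+sz)=g(U(s)),\qquad U(s)=\sum_{j=1}^q\|w_j+sz_j\|^{2p},
\]
with $w_j,z_j\in H$ and $\|z_j\|=\eta:=\|z\|/\sqrt{ny}$. The coefficients of the polynomial
\[
\|w_j+sz_j\|^2=\|w_j\|^2+2s\operatorname{Re}\langle w_j,z_j\rangle+s^2\eta^2
\]
are bounded in absolute value by those of $(\|w_j\|+s\eta)^2$, and this relation is preserved by taking $p$-th powers. Hence, for $k=1,2,3$, H\"older's inequality gives
\[
|U^{(k)}(0)|\le(2p\eta)^k\sum_{j=1}^q\|w_j\|^{2p-k}\le(2p\eta)^k\,q^{k/(2p)}\,U(0)^{1-k/(2p)}.
\]
If $U(0)\le1$, this is at most $(4\kappa\|z\|)^k$, because $q^{1/(2p)}\le\sqrt e<2$. If $U(0)>1$, then $g\circ U$ vanishes near $0$. Since
\[
(g\circ U)''=g''U'^2+g'U'',\qquad(g\circ U)'''=g'''U'^3+3g''U'U''+g'U''',
\]
in both cases we obtain
\[
|D^kf(a)[z,\dots,z]|\le C(\kappa\|z\|)^k,\qquad k=2,3,\quad a,z\in H_0 .
\]

Let $T(z)=f(0)+Df(0)[z]+\frac12D^2f(0)[z,z]$. Taylor's formula, with remainders of order two and three, yields $|f(z)-T(z)|\le C\psi(\kappa\|z\|)$. Also $\E T(X_1)=\E T(Y_1)$, as the means and covariances agree. Thus $|\E f(X_1)-\E f(Y_1)|\le C\Delta/n$, whatever the frozen arguments are. Now take $X$ and $Y$ independent and replace $X_t$ by $Y_t$ for $t=1,\dots,n$ in turn. Conditioning on the other arguments shows that each replacement changes $\E F$ by at most $C\Delta/n$.
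\end{proof}

From now on we rescale the data so that $\lambda_1=1$, and we abbreviate $d=d_n$ and $b=b_q^{d_n}$. By \eqref{e:b}, $b\sim\log q\sim\log n$. We compare $X_t$ with
\[
Y_t=\sum_{k\ge1}\sqrt{\lambda_k}\,N_{tk}v_k,
\]
where the $N_{tk}$ are independent standard normal variables. Then $\E\|Y_1\|^4\le3(\sum_k\lambda_k)^2<\infty$, and the projections $X_t^d$ and $Y_t^d$ are centered and have the same covariance operator.

\subsection{Domain of attraction of the Gumbel distribution}

\begin{lem}\label{l:gauss}
We have $M_n(Y^d)-b\convd\mathcal G$ as $n\to\infty$.
\end{lem}

\begin{proof}
The $2q$ vectors $\sqrt{2/n}\,(\cos t\omega_j)_{t\le n}$ and $\sqrt{2/n}\,(\sin t\omega_j)_{t\le n}$ are orthonormal in $\mathbb R^n$. So the variables $|n^{-1/2}\sum_tN_{tk}e^{-\ii t\omega_j}|^2$, for $1\le j\le q$ and $k\ge1$, are independent standard exponentials. Hence the $q$ terms of the maximum $M_n(Y^d)$ are independent copies of
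\[
\xi_d=\Gamma+R_d,\qquad\Gamma=\sum_{k\le m}\zeta_k,\qquad R_d=\sum_{m<k\le d}\lambda_k\zeta_k,
\]
where the $\zeta_k$ are independent standard exponentials. Note that $\E e^{R_d}=\alpha_d$ and $0\le R_d\le R_\infty$.

The function $h(u)=e^uP(\Gamma>u)$ equals $e^u$ for $u<0$ and $\sum_{i=0}^{m-1}u^i/i!$ for $u\ge0$. It is nondecreasing, and $h(u)\sim u^{m-1}/(m-1)!$ as $u\to\infty$. Conditioning on $R_d$ gives, for every real $u$,
\begin{equation}\label{e:tail}
0\le\alpha_d-\frac{e^uP(\xi_d>u)}{h(u)}
=\E\Bigl[e^{R_d}\Bigl(1-\frac{h(u-R_d)}{h(u)}\Bigr)\Bigr]
\le\E\Bigl[e^{R_\infty}\Bigl(1-\frac{h(u-R_\infty)}{h(u)}\Bigr)\Bigr].
\end{equation}
The right side does not depend on $d$, and it tends to $0$ as $u\to\infty$ by dominated convergence. For fixed $x$ and $y=b+x$, it follows that
\begin{equation}\label{e:level}
qP(\xi_d>y)\sim q\alpha_de^{-y}h(y)=e^{-x}\,\frac{(m-1)!\,h(y)}{\log^{m-1}q}\to e^{-x}.
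\end{equation}
Therefore $P(M_n(Y^d)\le y)=(1-P(\xi_d>y))^q\to\exp(-e^{-x})$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $r\le3$, so that $\psi(u)\le u^r$. Take $p=\lceil\log^3n\rceil$. Then $q^{1/p}-1=O(\log^{-2}n)$ while $b=O(\log n)$. By \eqref{e:sandwich}, for any random sequence $Z$, which may depend on $n$,
\begin{equation}\label{e:equiv}
M_n(Z)-b\convd\mathcal G\quad\Longleftrightarrow\quad M_{n,p}(Z)-b\convd\mathcal G .
\end{equation}
Indeed, either statement gives $M_n(Z)=O_P(\log n)$, and hence $M_{n,p}(Z)-M_n(Z)=o_P(1)$.

Apply Proposition~\ref{p:compare} to $X^d$ and $Y^d$ at a level $y=b+O(1)$. Here $y/p\to0$, and $y\ge1$ for large $n$. Since projections do not increase norms,
\[
\Delta\le n^{1-r/2}p^r\bigl(\E\|X_1\|^r+\E\|Y_1\|^r\bigr)\to0 .
\]
The proposition also holds with $X^d$ and $Y^d$ interchanged. So for fixed $x\in\mathbb R$ and $\varepsilon>0$,
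\begin{equation}\label{e:transfer}
\begin{aligned}
P\bigl(M_{n,p}(Y^d)\le b+x-\varepsilon\bigr)-o(1)
&\le P\bigl(M_{n,p}(X^d)\le b+x\bigr)\\
&\le P\bigl(M_{n,p}(Y^d)\le b+x+\varepsilon\bigr)+o(1).
\end{aligned}
\end{equation}
By Lemma~\ref{l:gauss} and \eqref{e:equiv}, $M_{n,p}(Y^d)-b\convd\mathcal G$. Letting $n\to\infty$ and then $\varepsilon\to0$ in \eqref{e:transfer} gives $M_{n,p}(X^d)-b\convd\mathcal G$. A second use of \eqref{e:equiv} gives \eqref{e:main}.
\end{proof}

\subsection{Weaker moment conditions}

Under \eqref{e:LL} we take $p$ only slightly larger than $\log n$. Then \eqref{e:sandwich} is too crude, and the next two lemmas take the place of \eqref{e:equiv}.

\begin{lem}\label{l:gaussp}
If $p/\log n\to\infty$, then $M_{n,p}(Y^d)-b\convd\mathcal G$.
\end{lem}

\begin{proof}
Fix $x\in\mathbb R$ and $\varepsilon>0$, and put $y=b+x$ and $\beta=p/y\to\infty$. By \eqref{e:tail}, \eqref{e:level} and the monotonicity of $h$, for large $n$ and all $u\ge0$,
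\[
qP(\xi_d>y-u)\le q\alpha_de^{-y}h(y)e^u\le2e^{u-x}.
\]
Markov's inequality and the bound $(\xi_d/y)^p\le e^{-\beta(y-\xi_d)}$ now give
\begin{align*}
P\bigl(M_n(Y^d)\le y-\varepsilon,\ M_{n,p}(Y^d)>y\bigr)
&\le q\E\bigl[e^{-\beta(y-\xi_d)}I_{\{y-\xi_d\ge\varepsilon\}}\bigr]\\
&\le\int_\varepsilon^\infty\beta e^{-\beta u}\,qP(\xi_d>y-u)\,du\\
&\le\frac{2\beta e^{-x}}{\beta-1}\,e^{-(\beta-1)\varepsilon}\to0 .
\end{align*}
Since $M_{n,p}(Y^d)\ge M_n(Y^d)$ and $\varepsilon$ is arbitrary, the claim follows from Lemma~\ref{l:gauss}.
\end{proof}

\begin{lem}\label{l:two}
If $A_n=M_{n,p}(Z)-b$ and $B_n=M_{n,2p}(Z)-b$ both converge in distribution to $\mathcal G$, then so does $M_n(Z)-b$.
\end{lem}

\begin{proof}
We have $A_n\ge B_n$, because $\ell^p$ norms decrease with $p$. The nonnegative variable $\arctan A_n-\arctan B_n$ has mean tending to $0$. As $A_n$ and $B_n$ are tight, this implies $A_n-B_n=o_P(1)$. Next, dropping the argument $Z$, we have $M_{n,2p}^{2p}\le M_n^pM_{n,p}^p$. Thus
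\[
M_{n,2p}\le(M_nM_{n,p})^{1/2}\le(M_n+M_{n,p})/2,
\]
and so $0\le M_{n,p}-M_n\le2(A_n-B_n)=o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:log}]
Put $\tau=\sqrt{n/\log n}$. Splitting the expectation at $\|X_1\|=\sqrt\tau$ and using \eqref{e:LL}, we get
\[
n\E\psi(\|X_1\|/\tau)\le\log n\,\Bigl(\tau^{-1/2}\E\|X_1\|^2+\E\bigl[\|X_1\|^2I_{\{\|X_1\|>\sqrt\tau\}}\bigr]\Bigr)\to0 .
\]
The same holds for $Y_1$, which has a finite fourth moment. Hence
\[
\delta_n:=n\E\bigl[\psi(\|X_1\|/\tau)+\psi(\|Y_1\|/\tau)\bigr]\to0 .
\]
Choose $K_n\to\infty$ with $K_n^3\delta_n\to0$, and let $p=\lceil K_n\log n\rceil$.

Apply Proposition~\ref{p:compare} to $X^d$ and $Y^d$, with exponent $p$ or $2p$, at a level $y=b+O(1)$. In both cases $\kappa\le3K_n/\tau$ for large $n$. Since $\psi(Ku)\le K^3\psi(u)$ for $K\ge1$, we have $\Delta\le27K_n^3\delta_n\to0$. Also $y/p\to0$. So \eqref{e:transfer} holds for both exponents. By Lemma~\ref{l:gaussp}, both $M_{n,p}(X^d)-b$ and $M_{n,2p}(X^d)-b$ converge in distribution to $\mathcal G$, and Lemma~\ref{l:two} gives \eqref{e:main}.
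\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bentkus} V. Bentkus. Smooth approximations of the norm and differentiable functions with bounded support in Banach space $l_\infty^k$. \emph{Lithuanian Math. J.} 30 (1990), 223--230.

\bibitem{breiman} L. Breiman. On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10 (1965), 323--331.

\bibitem{bd} A. B\"ucher and C. Decker. Simultaneous change-point inference for high-dimensional functional time series. arXiv:2609.05077, 2026.

\bibitem{cch} C. Cerovecki, V. Characiejus and S. H\"ormann. The maximum of the periodogram of Hilbert space valued time series. arXiv:2007.02188, July 2020. Theorem numbers refer to this version. Published as: The maximum of the periodogram of a sequence of functional data. \emph{J. Amer. Statist. Assoc.} 118 (2023), 2712--2720.

\bibitem{chatterjee} S. Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.

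\bibitem{cck13} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41 (2013), 2786--2819.

\bibitem{cck17} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45 (2017), 2309--2352.

\bibitem{dm} R. A. Davis and T. Mikosch. The maximum of the periodogram of a non-Gaussian sequence. \emph{Ann. Probab.} 27 (1999), 522--536.

\bibitem{dkv} C. Decker, D. Kong and S. Volgushev. Simultaneous hypothesis testing for comparing many functional means. arXiv:2506.11889, 2025.

\bibitem{dgvw} L. D\"umbgen, S. A. van de Geer, M. C. Veraar and J. A. Wellner. Nemirovski's inequalities revisited. \emph{Amer. Math. Monthly} 117 (2010), 138--160.

\bibitem{einmahl} U. Einmahl. Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case. \emph{J. Multivariate Anal.} 28 (1989), 20--68.

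\bibitem{fisher} R. A. Fisher. Tests of significance in harmonic analysis. \emph{Proc. Roy. Soc. London Ser. A} 125 (1929), 54--59.

\bibitem{hkn} S. H\"ormann, P. Kokoszka and G. Nisol. Testing for periodicity in functional time series. \emph{Ann. Statist.} 46 (2018), 2960--2984.

\bibitem{ll} Z. Lin and W. Liu. On maxima of periodograms of stationary processes. \emph{Ann. Statist.} 37 (2009), 2676--2695. arXiv:0801.1357.

\bibitem{lindeberg} J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15 (1922), 211--225.

\bibitem{pr} V. Paulauskas and A. Ra\v{c}kauskas. \emph{Approximation Theory in the Central Limit Theorem: Exact Results in Banach Spaces}. Kluwer, 1989.

\bibitem{sv} A. Sen and B. Vir\'ag. The top eigenvalue of the random Toeplitz matrix and the sine kernel. \emph{Ann. Probab.} 41 (2013), 4050--4079.

\bibitem{sun} Q. Sun. Gaussian approximations for maxima of random vectors under $(2+\iota)$-th moments. arXiv:1905.11014, 2019.

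\bibitem{walker} A. M. Walker. Some asymptotic results for the periodogram of a stationary time series. \emph{J. Austral. Math. Soc.} 5 (1965), 107--128.

\bibitem{zolotarev} V. M. Zolotarev. Concerning a certain probability problem. \emph{Teor. Veroyatnost. i Primenen.} 6 (1961), 219--222.

\end{thebibliography}

\end{document}
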